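\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\G}{\Gamma}
\newcommand{\Wfc}{W^{FC}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}

\begin{document}

\title[Growth of fully commutative elements]{Forbidden patterns and the growth of fully commutative elements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Coxeter groups, fully commutative elements, regular languages, rational series, periodic sequences}

\begin{abstract}
Nadeau proved that the fully commutative elements of a Coxeter group have a rational length generating function, and determined when its coefficients are ultimately periodic. We give simpler proofs of both theorems.

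Rationality is read off from an explicit list of patterns that reduced expressions must avoid. The classification is obtained without computer calculations. It includes a short proof of periodicity for affine groups which treats all types at once.
\end{abstract}

\maketitle

\section{Introduction and Results}

Let $(W,S)$ be a Coxeter system with $S$ finite. An element of $W$ is \emph{fully commutative} (FC) when its reduced expressions differ from one another only by exchanges of adjacent commuting generators. The basic theory of these elements is due to Fan~\cite{Fan}, Graham~\cite{Graham} and Stembridge~\cite{St}. One reason for counting them is that they label a basis of the generalized Temperley--Lieb algebra of $W$.

Let $\Wfc_l$ consist of the FC elements of length $l$, and put $\Wfc(X)=\sum_{l\geq0}|\Wfc_l|X^l$. Stembridge listed the \emph{FC-finite} groups, those for which this series is a polynomial. For affine groups the series was computed by Hanusa and Jones~\cite{HJ} in type $\widetilde A$, and by Biagioli, Jouhet and Nadeau~\cite{BJN} in all types. Nadeau~\cite{Nad} then proved two theorems about arbitrary Coxeter groups. Our aim is to simplify their proofs.

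\begin{theorem}[Rationality, {\cite{Nad}}]\label{th:rat}
In every Coxeter group, the reduced expressions of FC elements form a regular language, and $\Wfc(X)$ is a rational function.
\end{theorem}

The proof in~\cite{Nad} builds an automaton whose states record the partial braids of a heap that can still be completed. Its transitions are defined, and then verified, case by case. P\'etr\'eolle~\cite{Pet} recovers regularity with a larger automaton of the same kind.

We replace this construction by Lemma~\ref{lem:key}, which asks only which letters can be commuted into a square or a braid. The answer is an explicit regular expression. Its proof follows individual letters through commutations, a standard device in the theory of traces. Regularity could also be deduced from the closure of recognizable trace languages under products (see~\cite{CP,Traces}), but we do not use that theorem. To pass from words to elements we follow Nadeau and take the lexicographic normal forms of Anisimov and Knuth~\cite{AK}.
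\medskip

For the second theorem, write $[m_1,\dots,m_r]$ for the Coxeter graph which is a path with successive edge labels $m_1,\dots,m_r$.

\begin{theorem}[Classification, {\cite{Nad}}]\label{th:class}
Let $W$ be irreducible. If $W$ is FC-finite, affine, or of type
\[
Z_3=[7,3]\qquad\text{or}\qquad Z_6=[3,3,4,3,3],
\]
then $(|\Wfc_l|)_{l\geq 0}$ is ultimately periodic. Otherwise there is $\rho>1$ such that $|\Wfc_l|\geq\rho^l$ for all $l$.
\end{theorem}

The original proof takes the affine case from the type-by-type analysis of~\cite{BJN}. It also uses a computer to obtain $\Wfc(X)$ for $Z_3$, $Z_6$ and nine further groups, with indications of how one could proceed by hand.

Two observations remove most of this work. First, translations in an affine group commute, and this forces those occurring in an FC element to be parallel (Proposition~\ref{prop:affine}). This gives the uniform explanation of affine periodicity asked for in~\cite{BJN,Nad}. The closest result we know is the uniform description of infinite FC words in terms of translations, by Gaetz and Gao~\cite{GG}. Second, growth is exponential as soon as a proper standard parabolic subgroup is not FC-finite (Lemma~\ref{lem:insert}). This is a general form of the insertions of letters used in~\cite{Nad} for particular graphs. Apart from textbook facts, the only result we use without proof is Stembridge's list of FC-finite groups, on which~\cite{Nad} also relies.
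\medskip

Section~\ref{sec:prelim} fixes notation. Theorem~\ref{th:rat} is proved in Section~\ref{sec:rat} and Theorem~\ref{th:class} in Section~\ref{sec:class}. Section~\ref{sec:further} mentions some remaining questions.

\section{Coxeter groups and fully commutative words}\label{sec:prelim}

\subsection{Coxeter groups}
Let $m_{st}$ be the order of $st$ for $s,t\in S$, and let $\ell$ be the length function. The Coxeter graph $\G$ has vertex set $S$ and an edge $\{s,t\}$ labeled $m_{st}$ whenever $3\leq m_{st}\leq\infty$. We then call $s$ and $t$ \emph{neighbors}. Put
\[
C_s=\{t\in S: m_{st}=2\},
\]
and note that $s\notin C_s$.

A \emph{braid move} replaces a factor $st\cdots$ of a word by $ts\cdots$, where $s\neq t$ and both are alternating with $m_{st}$ letters. It is a \emph{commutation} if $m_{st}=2$. Two words are \emph{equivalent}, written $\bu\sim\bv$, if they are related by a sequence of commutations. For an edge $\{s,t\}$, the \emph{projection} $\pi_{st}(\w)$ is obtained from $\w$ by erasing all letters other than $s$ and $t$. Equivalent words have the same projections.

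We use Tits' solution of the word problem \cite[Theorem~3.3.1]{BB}: \emph{every word can be made reduced by braid moves and deletions of factors $ss$, and any two reduced expressions of an element are related by braid moves.}

\subsection{Fully commutative words}
An \emph{FC word} is a reduced expression of an FC element. Thus FC elements correspond bijectively to equivalence classes of FC words. The \emph{forbidden words} are the squares $ss$ and the alternating words $sts\cdots$ of length $m_{st}$, for $3\leq m_{st}<\infty$. The following criterion is classical; compare \cite[Proposition~2.1]{St}.

\begin{lemma}\label{lem:tits}
A word $\w$ is FC if and only if no word equivalent to $\w$ has a forbidden factor.
\end{lemma}

\begin{proof}
If no equivalent word has a forbidden factor, then commutations are the only moves available in the class of $\w$. By Tits' theorem, $\w$ is reduced and its class contains all reduced expressions of the element it represents. Conversely, a word with a factor $ss$ is not reduced. Any other forbidden factor allows a braid move which changes a projection, and so leaves the class.
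\end{proof}

In particular, factors of FC words are FC. Also, a word on $J\subseteq S$ is FC for $W$ if and only if it is FC for the parabolic subgroup $W_J$.

\section{Rationality}\label{sec:rat}

\subsection{Patterns}
A \emph{pattern} is a set of words of the form
\[
P=s_1A_1^*s_2A_2^*\cdots A_{m-1}^*s_m\qquad(m\geq2,\ s_k\in S,\ A_k\subseteq S),
\]
where $A^*$ is the set of all words on $A$. A word \emph{avoids} $P$ if none of its factors lies in $P$. We recall the proof of a standard fact.

\begin{proposition}\label{prop:patterns}
The words avoiding a finite set of patterns form a regular language, whose length generating function is rational.
\end{proposition}

\begin{proof}
Define the state of $\w$ as the set of pairs $(P,k)$, with $P$ one of the patterns and $1\leq k<m$, such that $\w$ has a suffix in $s_1A_1^*\cdots s_kA_k^*$. Suppose that $\w$ avoids the patterns. Then its state and the letter $s$ determine both the state of $\w s$ and whether $\w s$ avoids the patterns. This gives a finite deterministic automaton whose walks from the empty state are the words in question. If $M$ is its adjacency matrix, the generating function is a row sum of $(I-XM)^{-1}$.
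\end{proof}

\subsection{Reduced expressions of FC elements}
To each forbidden word $\f=f_1\cdots f_m$ we attach the pattern
\[
P_\f=f_1A_1^*f_2\cdots A_{m-1}^*f_m,
\]
where $A_k$ is the intersection of the sets $C_s$ over all letters $s$ that occur both in $f_1\cdots f_k$ and in $f_{k+1}\cdots f_m$. Explicitly, $A_1=C_{f_1}$, $A_{m-1}=C_{f_m}$, and $A_k=C_{f_1}\cap C_{f_2}$ for $1<k<m-1$. For instance,
\[
P_{ss}=s\,C_s^*\,s,\qquad P_{sts}=s\,C_s^*\,t\,C_s^*\,s,\qquad P_{stst}=s\,C_s^*\,t\,(C_s\cap C_t)^*\,s\,C_t^*\,t .
\]

\begin{lemma}\label{lem:key}
A word is FC if and only if it avoids $P_\f$ for every forbidden word~$\f$.
\end{lemma}

\begin{proof}
A word $f_1\bu_1f_2\cdots\bu_{m-1}f_m$ with $\bu_k\in A_k^*$ is equivalent to $\bu_1\cdots\bu_{m-2}\,\f\,\bu_{m-1}$. By Lemma~\ref{lem:tits}, it is not a factor of an FC word.

Conversely, if $\w$ is not FC, then $\w$ is obtained by commutations from a word $\bp\,\f\,\bq$ with $\f$ forbidden. Follow the individual letters through these commutations. Since $f_k$ and $f_{k+1}$ can never be exchanged, the letters of $\f$ stay in order. Consider a letter that ends up between $f_k$ and $f_{k+1}$. Either it came from $\bp$ and was exchanged with each of $f_1,\dots,f_k$, or it came from $\bq$ and was exchanged with each of $f_{k+1},\dots,f_m$. In both cases it belongs to $A_k$. So $\w$ has a factor in $P_\f$.
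\end{proof}

This is a counterpart for words of Stembridge's criterion on convex chains in heaps \cite[Proposition~3.3]{St}. When all labels equal $3$, it is the well-known condition that any two occurrences of a letter be separated by two occurrences of its neighbors.

\subsection{From words to elements}
Fix a total order on $S$.

\begin{lemma}[Anisimov--Knuth~\cite{AK}]\label{lem:lex}
A word is lexicographically least in its class if and only if it avoids the patterns $t\,C_s^*\,s$ with $t\in C_s$ and $s<t$.
\end{lemma}

\begin{proof}
Moving $s$ to the front of such a factor gives a smaller equivalent word. Conversely, suppose that $\bp\,t\,\bu\sim\bp\,s\,\bv$ with $s<t$. Equal letters are never exchanged, so the $i$th occurrence of a letter in the first word becomes its $i$th occurrence in the second. Hence the letters of $\bp$ end where they started, and the first $s$ of $\bu$ has been exchanged with $t$ and with every letter in between. This gives the required factor.
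\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rat}]
The FC words form a regular language by Lemma~\ref{lem:key} and Proposition~\ref{prop:patterns}. The words that avoid the patterns of both Lemmas~\ref{lem:key} and~\ref{lem:lex} consist of exactly one reduced expression for each FC element. Their generating function is $\Wfc(X)$, which is therefore rational by Proposition~\ref{prop:patterns}.
\end{proof}

\section{Periodic and exponential growth}\label{sec:class}

From now on $\G$ is connected. We also assume $|S|\geq2$, since $W$ is finite otherwise.

\subsection{Gaps and projections}
A \emph{gap of $s$} in a word $\w$ is the factor lying strictly between two consecutive occurrences of $s$. Call an occurrence of an alternating factor in $\pi_{st}(\w)$ \emph{blocked} if two equal letters of that factor are separated in $\w$ by a neighbor of theirs that is not in $\{s,t\}$. The alternating factors of length $m_{st}$ that are not blocked correspond exactly to the factors of $\w$ in $P_{sts\cdots}$ or $P_{tst\cdots}$. So Lemma~\ref{lem:key} says that $\w$ is FC if and only if:
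\begin{enumerate}
\item[(F1)] for each letter $s$, every gap of $s$ contains a neighbor of $s$;
\item[(F2)] for each edge $\{s,t\}$, every alternating factor of $\pi_{st}(\w)$ of length $m_{st}$ is blocked.
\end{enumerate}

We also need the projection lemma of trace theory (see~\cite{CP,Traces}).

\begin{lemma}\label{lem:proj}
If $\pi_{st}(\bu)=\pi_{st}(\bv)$ for all edges $\{s,t\}$, then $\bu\sim\bv$.
\end{lemma}

\begin{proof}
Every letter lies on an edge, so $\bu$ and $\bv$ contain the same letters. If $\bu=s\bu'$, then no neighbor of $s$ precedes the first $s$ of $\bv$. Thus $\bv\sim s\bv'$, where $\bv'$ has the same projections as $\bu'$, and we conclude by induction on the length.
\end{proof}

\subsection{The periodic cases}
By Theorem~\ref{th:rat}, the integers $|\Wfc_l|$ eventually satisfy a linear recurrence, say of order $d$. If they are bounded, then some block of $d$ consecutive terms occurs infinitely often, and the sequence is ultimately periodic. It is therefore enough to prove boundedness.

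\begin{proposition}\label{prop:affine}
If $W$ is affine, then the sequence $(|\Wfc_l|)_l$ is bounded.
\end{proposition}

\begin{proof}
We use three standard facts (see \cite[Chapter~4]{Hum}).
\begin{itemize}
\item The translations form a free abelian normal subgroup $T$ of finite index $N$.
\item Proper standard parabolic subgroups are finite. Hence every expression of a nontrivial translation contains all the letters of $S$.
\item Conjugate translations have equal length. Indeed, the translation by $\lambda$ has length $\frac12\sum_\alpha|\langle\lambda,\alpha\rangle|$, summed over the finite root system \cite[Proposition~1.23]{IM}, and this is invariant under the finite Weyl group.
\end{itemize}
Call a product in $W$ \emph{reduced} if its length is the sum of the lengths of its factors.
\smallskip

\emph{Step 1. Every $w\in W$ is a reduced product $u_1\cdots u_kr$, with $k\geq 0$, $u_i\in T$, $1\leq\ell(u_i)\leq N$ and $\ell(r)<N$.}

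We may assume $\ell(w)\geq N$. Among the prefixes of lengths $0,\dots,N$ of a reduced expression of $w$, two lie in the same coset of $T$. So $w$ is a reduced product $w_1uw_2$ with $u\in T$ and $1\leq\ell(u)\leq N$. The translation $u_1=w_1uw_1^{-1}$ has the same length as $u$. Hence $\ell(u_1)+\ell(w_1w_2)\leq\ell(w)$, and the product $w=u_1\cdot(w_1w_2)$ is reduced. Now apply induction to $w_1w_2$.
\smallskip

\emph{Step 2. If $u,v\in T\setminus\{1\}$ and the product $uv$ is reduced and FC, then $u^{\ell(v)}=v^{\ell(u)}$.}

Take reduced expressions $\bu$ and $\bv$. Both $\bu\bv$ and $\bv\bu$ are reduced expressions of $uv$, so they are equivalent. For each edge $\{s,t\}$, the words $\pi_{st}(\bu)$ and $\pi_{st}(\bv)$ therefore commute, and so are powers of a common word \cite[Proposition~1.3.2]{Lot}. Writing $|\cdot|_s$ for the number of occurrences of $s$, we get $|\bu|_s/|\bv|_s=|\bu|_t/|\bv|_t$. As $\G$ is connected, this ratio is the same for all letters, and equals $\ell(u)/\ell(v)$. So $\pi_{st}(\bu^{\ell(v)})$ and $\pi_{st}(\bv^{\ell(u)})$ have the same length. Being powers of a common word, they are equal, and Lemma~\ref{lem:proj} gives the claim.
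\smallskip

Now let $w$ be FC with $\ell(w)\geq N$, and factor it as in Step~1. The $u_i$ may be reordered freely, so for $i\geq2$ the product $u_1u_i$ is reduced and FC. By Step~2, $u_i^{\ell(u_1)}=u_1^{\ell(u_i)}$ for all $i$. Multiplying these equalities gives
\[
(wr^{-1})^{\ell(u_1)}=u_1^{\ell(w)-\ell(r)} .
\]
Since $T$ is free abelian, $w$ is determined by its length and the pair $(u_1,r)$. There are only finitely many such pairs.
\end{proof}

\begin{proposition}\label{prop:Z}
If $W$ has type $Z_3$ or $Z_6$, then the sequence $(|\Wfc_l|)_l$ is bounded.
\end{proposition}

\begin{proof}
\emph{Type $Z_3$.} Let the path be $a,b,c$, with $m_{ab}=7$. An FC word is equivalent to $\bg_0b\,\bg_1b\cdots b\,\bg_n$, where each $\bg_i$ is $a$, $c$, $ac$ or empty. For $0<i<n$ we have $\bg_i\in\{a,ac\}$, because $bb$ and $bcb$ are forbidden. For $2\leq i\leq n-3$ we have $\bg_i\neq\bg_{i+1}$, since otherwise commutations produce a factor $abababa$ or $cbc$. So the word is equivalent to $\bp\,(babac)^k\bq$ with $\bp$ and $\bq$ of bounded length, and the claim follows.
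\smallskip

\emph{Type $Z_6$.} Let the path be $c',b',a',a,b,c$, with $m_{aa'}=4$, and let $\w$ be an FC word. Conditions (F1) and (F2) give successively:
\begin{enumerate}
\item A gap of $c$ contains at least two $b$'s.
\item A gap of $b$ contains at most one $c$, hence at least one $a$. If it contains only one $a$, then it contains a $c$.
\item A gap of $a$ contains at most one $b$, hence at least one $a'$.
\end{enumerate}
The same holds with primed and unprimed letters exchanged. Thus the projection $\pi_{aa'}(\w)=x_1\cdots x_n$ is alternating. For $1<i<n$, the letters $x_{i-1}$ and $x_{i+1}$ bound a gap of $a$ or of $a'$. Let $\beta_i\in\{0,1\}$ be the number of $b$'s, respectively $b'$'s, in this gap.

The word $\beta=\beta_2\cdots\beta_{n-1}$ has no factor $00$, by (F2) for the edge $\{a,a'\}$. Nor can we have $\beta_i=\beta_{i+2}=\beta_{i+4}=1$: up to symmetry, two consecutive gaps of $b$ would then contain a $c$ by (2), contradicting (1). It follows that, away from the first two and last two letters of $\beta$, a factor $010$ would extend to $10101$ and a factor $111$ to $0111110$. Both are impossible. So in this range any three consecutive letters contain exactly one $0$. The same is then true if we keep only every second letter.

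By (2), $\pi_{ab}(\w)$ has no factor $bb$. Hence, apart from boundedly many letters at each end, it is a power of $aabab$. In this part the gaps of $b$ contain alternately one $a$ and two $a$'s. By (2) the former contain exactly one $c$, and then by (1) the latter contain none. Since $\pi_{bc}(\w)$ has no factor $cc$, it is a power of $bbc$ apart from boundedly many letters at each end. Both exponents are $n/6+O(1)$, and the primed letters behave in the same way.

For given $n$ there are thus boundedly many possibilities for the five projections, hence for the class of $\w$ by Lemma~\ref{lem:proj}. As $\w$ has length $2n+O(1)$, the claim follows.
\end{proof}

\subsection{The exponential cases}
Call $W$ \emph{exponential} if there is a constant $K$ such that, for each $k\geq1$, at least $2^k$ FC elements have length at most $Kk$. In that case $|\Wfc_l|\geq 1$ for all $l\geq1$, and cutting FC words into pieces of length $l$ gives
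\[
2^k\leq(Kk+1)\,|S|^l\,|\Wfc_l|^{Kk/l}.
\]
Taking $k$th roots and letting $k\to\infty$, we obtain
\begin{equation}\label{eq:exp}
|\Wfc_l|\geq2^{l/K}\qquad\text{for all }l.
\end{equation}

Call $\G$ \emph{critical} if $W$ is not FC-finite but $W_J$ is FC-finite for every $J\subsetneq S$.

\begin{lemma}\label{lem:insert}
If $W$ is not FC-finite and $\G$ is not critical, then $W$ is exponential.
\end{lemma}

\begin{proof}
Choose $J\subsetneq S$ minimal such that $W_J$ is not FC-finite. By minimality, every long enough FC word on $J$ contains all the letters of $J$. So there is $L$ such that every FC word on $J$ of length $L$ contains each of them at least twice. As $\G$ is connected, some $x\notin J$ has a neighbor $y\in J$.

Take an FC word $\bu_1\cdots\bu_k$ on $J$ with each $\bu_i$ of length $L$, and consider the $2^k$ words
\[
\bu_1x^{e_1}\bu_2x^{e_2}\cdots\bu_kx^{e_k},\qquad e_i\in\{0,1\}.
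\]
They are pairwise inequivalent, because their projections $\pi_{xy}$ differ. Suppose that one of them is equivalent to a word with a forbidden factor $\f$. Any two $x$'s are separated by at least two $y$'s, so $\f$ contains at most one $x$. Thus either $\f$ contains no $x$, or $\f=sxs$. Erasing all the $x$'s gives a word equivalent to $\bu_1\cdots\bu_k$ with a factor $\f$ or $ss$, a contradiction. So all $2^k$ words are FC.
\end{proof}

Let $Y(i,j,k)$ be the tree made of three paths with $i$, $j$ and $k$ edges glued at a common end, all labels being $3$.

\begin{theorem}[Stembridge {\cite[Theorem~5.1]{St}}]\label{th:stem}
The connected Coxeter graphs of FC-finite groups are the paths
\[
[3,\dots,3],\quad[4,3,\dots,3],\quad[3,4,3,\dots,3],\quad[5,3,\dots,3],\quad[m]\ \ (m<\infty),
\]
including the single vertex, and the trees $Y(1,1,k)$ and $Y(1,2,k)$.
\end{theorem}

\begin{lemma}\label{lem:critical}
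A critical graph is affine, or $Z_3$, or $Z_6$, or one of the following, where infinite labels are allowed:
\begin{enumerate}
\item[(a)] a cycle with some label at least $4$;
\item[(b)] a path $[p,3,\dots,3,q]$ or $[p,q]$, with $p\geq5$ and $q\geq4$;
\item[(c)] a graph $\widetilde B_n$, $n\geq3$, with its label $4$ replaced by some $p\geq5$;
\item[(d)] the path $[3,5,3]$;
\item[(e)] a path $[p,3]$ with $p\geq8$.
\end{enumerate}
\end{lemma}

\begin{proof}
A critical graph $\G$ is not in Stembridge's list, and it equals each of its connected induced subgraphs that is not in the list. If $\G$ has a cycle, then a shortest cycle is such a subgraph, so $\G$ is $\widetilde A_n$ or of type (a). Suppose then that $\G$ is a tree. Call an edge \emph{heavy} if its label is at least $4$.

\emph{Case 1: at least two edges are heavy.} Two closest heavy edges span a path which is $\widetilde C_n$ or of type (b).

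\emph{Case 2: exactly one edge is heavy, and some vertex has degree at least $3$.} Take the shortest path containing this edge and this vertex, and add two more edges at the vertex. The result is $\widetilde B_n$ or of type (c).

\emph{Case 3: $\G$ is a path with exactly one heavy edge, labeled $p$.} If there is no other edge, then $\G=[\infty]=\widetilde A_1$. Otherwise, not being in the list, $\G$ contains $Z_6$ if $p=4$, contains $[3,5,3]$ if $p=5$, and contains $[p,3]$ if $p\geq6$. The last graph is $\widetilde G_2$, $Z_3$ or of type (e).

\emph{Case 4: no edge is heavy.} Then $\G$ is not a path. If it has a vertex of degree at least $4$, or two of degree $3$, it contains some $\widetilde D_n$. Otherwise $\G=Y(i,j,k)$ with $i\leq j\leq k$, and $i\geq2$ or $j\geq3$. So it contains $\widetilde E_6=Y(2,2,2)$ or $\widetilde E_7=Y(1,3,3)$.
\end{proof}

\begin{lemma}\label{lem:five}
The groups of types \textup{(a)--(e)} are exponential.
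\end{lemma}

\begin{proof}
In each type we give two words $\bx$ and $\by$ such that every product of copies of them is FC, and such that $\bx\by$ and $\by\bx$ differ in some projection. The $2^k$ products of $k$ blocks, each equal to $\bx\by$ or $\by\bx$, then represent distinct FC elements. The difference of projections and condition (F1) can be read directly from the words, so we check (F2). The words for (a)--(c) are adapted from~\cite{Nad}.
\smallskip

(a) Let the cycle be $s_1,\dots,s_n$, with $m_{s_1s_2}\geq4$. Put
\[
\bx=s_1s_2\cdots s_n,\qquad\by=s_1s_2s_1\,s_ns_{n-1}\cdots s_2\,\bx .
\]
Consecutive letters of a product are neighbors, so no commutation applies. The only alternating factors with more than two letters are $s_1s_2s_1$ and $s_2s_1s_2$. The product is thus FC by Lemma~\ref{lem:tits}.
\smallskip

(b), (c) The graph consists of a path $a,s_1,\dots,s_n$ with $n\geq1$ and $m_{as_1}=p$, together with one more neighbor $z$ of $s_n$ in type (b), or two more neighbors $z,z'$ in type (c). Let $\bz=z$ or $\bz=zz'$ accordingly, and put
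\[
\bx=a\,s_1\cdots s_n\,\bz\,s_n\cdots s_1,\qquad
\by=a\,s_1\cdots s_n\,\bz\,a\,s_n\cdots s_1\,\bx .
\]
On $\{s_i,s_{i+1}\}$ a product projects to a power of $s_is_{i+1}s_{i+1}s_i$, which has no alternating factor of length $3$. On $\{s_n,z\}$ it projects to a power of $s_nzs_n$. The only alternating factor with more than two letters is then $s_nzs_n$, which is too short in type (b) and is blocked by $z'$ in type (c). The edge $\{s_n,z'\}$ is symmetric.

Finally, with $s=s_1$, we have $\pi_{as}(\bx)=ass$ and $\pi_{as}(\by)=asasass$. An alternating factor of length at least $5$ must include the first two $s$'s of some copy of $\by$. It is therefore blocked by $s_2$, or by $z$ if $n=1$.
\smallskip

(d) Let the path be $a,b,c,d$, and put $\bx=bcbdca$ and $\by=bcbdcbca$. Their projections are $bba$ and $bbba$ on $\{a,b\}$, and $cdc$ and $cdcc$ on $\{c,d\}$. So $aba$ and $dcd$ never occur in the projections of a product. Since $b$ and $c$ alternate, the factors $bab$ and $cdc$ are blocked. Among any three consecutive letters of $\pi_{bc}$ there is a $b$ followed in the product by $d$, or a $c$ followed by $a$. Applying this to the three middle letters of a factor of length $5$ shows that it is blocked.
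\smallskip

(e) Let the path be $a,b,c$, with $m_{ab}=p$, and put $\bx=babac$ and $\by=bababac$. On $\{b,c\}$ they project to $bbc$ and $bbbc$. So $cbc$ never occurs, and $bcb$ is blocked by $a$. An alternating factor of $\pi_{ab}$ of length at least $8$ spans three consecutive gaps of $b$. One of them contains $c$, so the factor is blocked.
\end{proof}

\subsection{Proof of Theorem~\ref{th:class}}
If $W$ is FC-finite, affine, or of type $Z_3$ or $Z_6$, then $(|\Wfc_l|)_l$ is bounded, by definition or by Propositions~\ref{prop:affine} and~\ref{prop:Z}. It is therefore ultimately periodic. Any other irreducible $W$ is exponential: by Lemma~\ref{lem:insert} if $\G$ is not critical, and by Lemmas~\ref{lem:critical} and~\ref{lem:five} if it is. Then~\eqref{eq:exp} gives the lower bound with $\rho=2^{1/K}$. \qed

\section{Further work}\label{sec:further}

Proposition~\ref{prop:affine} explains why the affine sequences are periodic, but it does not give the periods and explicit series found in~\cite{BJN}. One could try to recover them uniformly by combining its proof with the description of infinite FC words in~\cite{GG}.

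The types $Z_3$ and $Z_6$ still need their own argument. We do not know a single proof that covers them together with the affine groups.

\end{document}
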